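\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\spa}{\operatorname{span}}

\title[Hypercyclic subspaces without criteria]{Upper frequently hypercyclic and common hypercyclic subspaces without hypercyclicity criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An upper frequently hypercyclic operator on a real or complex Banach space has an upper frequently hypercyclic subspace as soon as it has a hypercyclic subspace. On Fr\'echet spaces with a continuous norm this remains true under the Frequent Hypercyclicity Criterion, but it fails for some frequently hypercyclic operator. These results settle a problem of B\`es and Menet. They rest on a spectral characterization of the operators with a hypercyclic subspace, valid on every Fr\'echet space with a continuous norm. We also show that the non-zero multiples of any non-scalar convolution operator on the space of entire functions have a common hypercyclic subspace, which settles a second problem of the same authors.
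\end{abstract}
\maketitle

\section{Introduction}

In this paper $X$ is a separable infinite-dimensional Fr\'echet space over $\K=\R$ or $\C$ which has a continuous norm, $(p_j)_{j\ge1}$ is an increasing sequence of norms defining its topology, and $L(X)$ is the space of continuous linear operators on $X$. For $T\in L(X)$, $x\in X$ and $A\subset X$ we write $N(x,A)=\{n\ge0:T^nx\in A\}$. The vector $x$ is \emph{hypercyclic} if $N(x,V)\neq\emptyset$ for all non-empty open sets $V$. It is \emph{$\U$-frequently hypercyclic} if all these sets have positive upper density, and \emph{frequently hypercyclic} if they all have positive lower density. The same words apply to an operator having such a vector.

A \emph{hypercyclic subspace} is a closed infinite-dimensional subspace whose non-zero vectors are all hypercyclic. One defines in the same way \emph{$\U$-frequently hypercyclic subspaces}, and \emph{common hypercyclic subspaces} for a family of operators.

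\subsection{Known conditions for the existence of hypercyclic subspaces}

Gonz\'alez, Le\'on and Montes \cite{GLM} proved that an operator on a complex Banach space which satisfies the Hypercyclicity Criterion has a hypercyclic subspace exactly when its essential spectrum $\sigma_e(T)$ meets the closed unit disc $\Dc$. L\'opez-Mart\'inez \cite{Lopez} treated real Banach spaces, and Barbosa \cite{Barbosa} has recently removed the Hypercyclicity Criterion in the complex Banach case. On Fr\'echet spaces with a continuous norm, Menet \cite{MenetHer} found a characterization for operators satisfying the Frequent Hypercyclicity Criterion. He also gave a sufficient condition, Criterion $(M_k)$ \cite{MenetShift}, which is built on the following notion.

\begin{definition}
Let $(M_n)_{n\ge1}$ be a non-increasing sequence of closed infinite-dimensional subspaces of $X$. A sequence $(T_n)$ in $L(X)$ is \emph{equicontinuous along $(M_n)$} if to each continuous seminorm $q$ corresponds a continuous seminorm $p$ with $q(T_nu)\le p(u)$ for all $n\ge 1$ and $u\in M_n$. A family of sequences is \emph{uniformly equicontinuous along $(M_n)$} if the same $p$ serves for all its members.
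\end{definition}

B\`es and Menet carried Criterion $(M_k)$ over to upper densities.

\begin{theorem}[{\bf B\`es and Menet} {\cite[Theorems 3.7 and 3.8]{BM}}]\label{T:BM}
Let $T\in L(X)$ satisfy the Frequent Hypercyclicity Criterion. If $(T^{n_k})$ is equicontinuous along some $(M_k)$ for a sequence $(n_k)$ of positive upper density, then $T$ has a $\U$-frequently hypercyclic subspace. When $X$ is a complex Banach space, this is the case whenever $T$ has a hypercyclic subspace.
\end{theorem}

They obtained parallel results on common hypercyclic subspaces under the Common Hypercyclicity Criterion \cite[Section 4]{BM}.

\subsection{Two questions}

Three problems are posed in \cite{BM}. The second one concerns a specific family of weighted shifts and was solved by Albuquerque, Alves, Botelho and F\'avaro \cite{AABF}. We consider the other two.

\begin{question}[{\cite[Problem 1]{BM}}]\label{Q1}
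Can a $\U$-frequently hypercyclic operator have a hypercyclic subspace and no $\U$-frequently hypercyclic subspace? Can a frequently hypercyclic one?
\end{question}

\begin{question}[{\cite[Problem 3]{BM}}]\label{Q2}
Let $D$ be the differentiation operator on $H(\C)$ and $\phi$ a transcendental entire function of exponential type. Is there a common hypercyclic subspace for the operators $\lambda\phi(D)$, $\lambda\ne0$?
\end{question}

The analogue of Question~\ref{Q2} for polynomials is settled in \cite{BM}, and the translation operators are covered by \cite{MenetCom}.

\subsection{Main results and outline of the paper}

On Banach spaces, the Frequent Hypercyclicity Criterion can be dropped from Theorem~\ref{T:BM}, so the answer to Question~\ref{Q1} is negative. For real scalars, $\sigma_e(T)$ refers to the complexification of $T$.

\begin{theorem}\label{T:Banach}
For a $\U$-frequently hypercyclic operator $T$ on a real or complex Banach space, the following assertions are equivalent:
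\begin{enumerate}
\item $T$ has a hypercyclic subspace;
\item $\sigma_e(T)\cap\Dc\ne\emptyset$;
\item $T$ has a $\U$-frequently hypercyclic subspace;
\item every $\U$-frequently hypercyclic vector for $T$ lies in a $\U$-frequently hypercyclic subspace.
\end{enumerate}
\end{theorem}

On Fr\'echet spaces, (1) and (3) are still equivalent under the Frequent Hypercyclicity Criterion, and under a weaker assumption (Theorem~\ref{T:tight} and Corollary~\ref{C:FHC}). Some assumption is needed, however. In this setting both parts of Question~\ref{Q1} have a positive answer.

\begin{theorem}\label{T:example}
There is a frequently hypercyclic operator $T$ on a (real or complex) Fr\'echet space with a continuous norm which has a hypercyclic subspace and no $\U$-frequently hypercyclic subspace. Moreover, $(T^n)$ is equicontinuous along some $(M_n)$.
\end{theorem}

Both proofs use a substitute for the essential spectrum. Let $\E$ be the set of closed subspaces of finite codimension in $X$. It is stable under finite intersections and under preimages by operators. Given $T\in L(X)$ and a seminorm $q$, put
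\[
q^{[N]}(u)=\max_{0\le n\le N}q(T^nu).
\]
For $\lambda\in\C$ let $P_\lambda$ be the minimal polynomial of $\lambda$ over $\K$. Thus $P_\lambda(t)=t-\lambda$ if $\lambda\in\K$, and $P_\lambda(t)=(t-\lambda)(t-\bar\lambda)$ otherwise.

\begin{definition}\label{D:Sigma}
We denote by $\Sigma(T)$ the set of all $\lambda\in\C$ with the following property: for each continuous seminorm $q$ there is a continuous seminorm $p$ such that
\[
\inf\{q^{[N]}(P_\lambda(T)u):u\in E,\ p(u)=1\}=0\qquad\text{for all }N\ge0,\ E\in\E.
\]
\end{definition}

The next result extends those of \cite{GLM,Lopez,Barbosa} to all hypercyclic operators on real or complex Fr\'echet spaces with a continuous norm. In particular, the equicontinuity condition of Criterion $(M_k)$ is necessary, even along the full sequence of iterates.

\begin{theorem}\label{T:charac}
For a hypercyclic operator $T\in L(X)$, the following assertions are equivalent:
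\begin{enumerate}
\item $T$ has a hypercyclic subspace;
\item $\Sigma(T)\cap\Dc\ne\emptyset$;
\item $(T^n)$ is equicontinuous along some $(M_n)$;
\item every hypercyclic vector for $T$ lies in a hypercyclic subspace.
\end{enumerate}
\end{theorem}

Section~\ref{S:tools} contains the main tools and the proof of Theorem~\ref{T:charac}. Theorems~\ref{T:Banach} and~\ref{T:example} are proved in Sections~\ref{S:U} and~\ref{S:example}. In Section~\ref{S:common} we show that \emph{for a $\sigma$-compact set $\Lambda$ of non-zero scalars, $\{\lambda T\}_{\lambda\in\Lambda}$ has a common hypercyclic subspace if and only if it has a common hypercyclic vector and each $\lambda T$ has a hypercyclic subspace} (Theorem~\ref{T:multiples}). A positive answer to Question~\ref{Q2} follows (Corollary~\ref{C:conv}). Unlike some statements of \cite{BM}, ours concern iterates and not arbitrary sequences of operators.

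\section{Main tools for the removal of the criteria}\label{S:tools}

We use throughout the following classical fact \cite[Section 2.6]{GP}. If $x$ is hypercyclic for $T$ and $Q\in\K[t]$ is non-zero, then $Q(T)$ has dense range, and so $Q(T)x$ is hypercyclic. In particular, $Q\mapsto Q(T)x$ is injective, and its range $\K[T]x$ is dense.

Suppose that $X$ is a Banach space. Then $\lambda\notin\Sigma(T)$ means that $P_\lambda(T)$ is bounded below on some $E\in\E$. For an operator with dense range this amounts to being Fredholm. Hence
\begin{equation}\label{E:ess}
\Sigma(T)=\sigma_e(T)\quad\text{for every hypercyclic operator on a Banach space.}
\end{equation}
(For real scalars, note that the commuting operators $T-\lambda$ and $T-\bar\lambda$ on the complexification are simultaneously Fredholm.)

We also need basic sequences. Mazur's lemma \cite[Lemma 10.39]{GP} says that for a finite-dimensional subspace $F$, a continuous seminorm $p$ and $\theta>1$, there is $E\in\E$ with $p(y)\le\theta p(y+u)$ for $y\in F$ and $u\in E$. Fix numbers $\theta_l>1$ with $\prod_l\theta_l\le2$. Given $u_1,\dots,u_l$, let $E(u_1,\dots,u_l)\in\E$ have this property for $F=\spa\{u_1,\dots,u_l\}$, for $\theta=\theta_l$ and for each of $p_1,\dots,p_l$. We call $(u_l)_{l\ge1}$ a \emph{Mazur sequence} if $p_1(u_l)=1$ and $u_{l+1}\in E(u_1,\dots,u_l)$ for all $l$. Then
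\[
p_j\Big(\sum_{i\le l}a_iu_i\Big)\le2p_j\Big(\sum_{i\le l'}a_iu_i\Big)\qquad(j\le l\le l').
\]
It follows that every $u$ in the closed span of $(u_l)$ has a unique expansion $u=\sum_la_lu_l$, and that
\begin{equation}\label{E:coeff}
|a_l|\le4p_1(u)\quad(l\ge1),\qquad|a_l|\,p_j(u_l)\le4p_j(u)\quad(l>j).
\end{equation}

\subsection{A dichotomy}

\begin{theorem}\label{T:dich}
Let $T\in L(X)$.
\begin{enumerate}
\item[(a)] If $\Sigma(T)\cap\Dc\ne\emptyset$, then $(T^n)$ is equicontinuous along some $(M_n)$. If $0\in\Sigma(T)$, the same is true of $(n^nT^n)$.
\item[(b)] If $\Sigma(T)\cap\Dc=\emptyset$, there are $\rho>1$ and a continuous seminorm $q$ such that every closed infinite-dimensional subspace contains a vector $z$ with $q(T^nz)\ge\rho^n$ for all large $n$. If we only assume that $0\notin\Sigma(T)$, this conclusion holds for $cT$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
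Let $\lambda\in\Sigma(T)\cap\Dc$ and $P=P_\lambda$. For $n\ge1$ write $t^n=Q_nP+R_n$ with $\deg R_n<\deg P\le 2$. The roots of $P$ are simple and lie in $\Dc$, so the coefficients of $R_n$ are bounded independently of $n$. Let $b_n$ be the sum of the moduli of the coefficients of $Q_n$, and choose $\varepsilon_l>0$ with $b_n\sum_{l\ge n}\varepsilon_l\le n^{-n}$ for all $n$. By Definition~\ref{D:Sigma}, for each $j$ there is $m(j)$ such that, for every $l$, every $E\in\E$ contains vectors $v$ with $p_j^{[l]}(P(T)v)\le1$ and $p_{m(j)}(v)$ arbitrarily large.

We claim that, for every $l$, every $E\in\E$ contains a vector $u\neq0$ with
\begin{equation}\label{E:simult}
p_j^{[l]}(P(T)u)\le\varepsilon_l\,p_{m(j)}(u)\qquad\text{for all }j\le l.
\end{equation}
Start from $s_0=0$ and define $s_j=s_{j-1}+v_j$ and functionals $\varphi_j$ for $j=1,\dots,l$ as follows. Take $v_j\in E\cap\bigcap_{i<j}\ker\varphi_i$ with $p_j^{[l]}(P(T)v_j)\le1$ and with $p_{m(j)}(v_j)$ so large that
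\[
\varepsilon_l\,p_{m(j)}(s_j)\ge p_j^{[l]}(P(T)s_{j-1})+l.
\]
By the Hahn--Banach theorem, take $\varphi_j$ with $|\varphi_j|\le p_{m(j)}$ and $\varphi_j(s_j)=p_{m(j)}(s_j)$. For $u=s_l$ we have $p_{m(j)}(u)\ge|\varphi_j(u)|=p_{m(j)}(s_j)>0$, while
\[
p_j^{[l]}(P(T)u)\le p_j^{[l]}(P(T)s_{j-1})+\sum_{i=j}^lp_i^{[l]}(P(T)v_i)\le p_j^{[l]}(P(T)s_{j-1})+l.
\]
This proves the claim.

So there is a Mazur sequence $(u_l)$ in which $u_l$ satisfies \eqref{E:simult} for each $l$. Let $M_n$ be the closed span of $\{u_l:l\ge n\}$. If $n>\max\{j,m(j)\}$ and $u=\sum_{l\ge n}a_lu_l\in M_n$, then \eqref{E:coeff} gives
\[
p_j(T^nu-R_n(T)u)\le b_n\sum_{l\ge n}|a_l|\,p_j^{[n]}(P(T)u_l)\le4n^{-n}p_{m(j)}(u).
\]
The sequence $(R_n(T))$ is equicontinuous, and it vanishes when $\lambda=0$. For each $j$ the finitely many remaining values of $n$ are handled by the continuity of $T$. Both assertions follow.
\end{proof}

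\begin{proof}[Proof of (b)]
Since $0\notin\Sigma(T)$, there is a continuous norm $p$ such that for every continuous seminorm $p'$ we can find $C$, $N$ and $E\in\E$ with
\begin{equation}\label{E:dom}
p'(u)\le Cp^{[N]}(Tu)\le Cp^{[N+1]}(u)\qquad(u\in E).
\end{equation}

\emph{Step 1. If $\Sigma(T)\cap\Dc=\emptyset$, there are $N_0\ge1$ and $E_0\in\E$ with}
\begin{equation}\label{E:double}
p^{[N_0]}(u)\ge2p(u)\qquad(u\in E_0).
\end{equation}
Otherwise, for each pair $\alpha=(N,E)$ there is $u_\alpha\in E$ with $p(u_\alpha)=1$ and $p^{[N]}(u_\alpha)<2$. Direct these pairs by increasing $N$ and decreasing $E$. Consider the vector space of all nets $\mathbf v=(v_\alpha)$ in $X$ which lie eventually in each $E\in\E$ and satisfy
\[
\|\mathbf v\|:=\sup_{n\ge0}\limsup_\alpha p(T^nv_\alpha)<\infty .
\]
It contains $(u_\alpha)$, whose seminorm is at least $1$. Taking the quotient by the null vectors and completing, we get a non-zero Banach space on which $T$ induces a contraction $S$. A boundary point $\lambda$ of the spectrum of $S$ (of its complexification if $\K=\R$) lies in $\Dc$ and is an approximate eigenvalue. Hence $P_\lambda(S)$ is not bounded below.

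On the other hand $\lambda\notin\Sigma(T)$, so there is a continuous seminorm $p'$ with $p(u)\le p'(P_\lambda(T)u)$ on some member of $\E$. Applying \eqref{E:dom} to $p'$, we find $C$, $N$ and $E\in\E$ with $p(u)\le Cp^{[N]}(P_\lambda(T)u)$ on $E$. Taking $u=T^nv_\alpha$ yields $\|\mathbf v\|\le C\|P_\lambda(S)\mathbf v\|$ for all $\mathbf v$, a contradiction.

If we only know that $0\notin\Sigma(T)$, apply \eqref{E:dom} to $p'=p$ and put $c=\max\{1,2C\}$. Then $cT$ satisfies both \eqref{E:dom} and \eqref{E:double}. It thus remains to derive the conclusion from these two properties.

\emph{Step 2. Exponential growth.} Let $q=p^{[N_0]}$ and $\gamma=2^{1/N_0}$. Let $n\ge0$ and let $u\ne0$ belong to $\bigcap_{i\le n}T^{-i}E_0$. Starting from $n_0=0$, and as long as $n_k<n$, \eqref{E:double} provides $n_{k+1}\in(n_k,n_k+N_0]$ with $p(T^{n_{k+1}}u)\ge2p(T^{n_k}u)$. When the process stops, $n\le n_k\le n+N_0$ and $k\ge n/N_0$. Therefore $q(T^nu)\ge\gamma^np(u)$.

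Now fix $m$. By \eqref{E:dom}, $p_m\le C_mp^{[L_m]}$ on a member of $\E$, for some $C_m$ and $L_m$. Apply the above to the vectors $T^iu$ and the times $n-i$, for $i\le L_m$. We obtain $c_m>0$ and subspaces $E_{m,n}\in\E$ with
\[
q(T^nu)\ge c_m\gamma^np_m(u)\qquad(n\ge L_m,\ u\in E_{m,n}).
\]

\emph{Step 3. A gliding hump}, in the manner of \cite{LM,MenetShift}. Fix $1<\rho<\gamma$. Choose $m(n)\to\infty$ so slowly that $n\ge L_{m(n)}$ and $c_{m(n)}\gamma^n\ge n^2\rho^n$ for all $n$ from some $n_*\ge 1$ on. Let $M$ be closed and infinite-dimensional, and let $z_{n_*-1}=0$. For $n\ge n_*$ take
\[
v_n\in M\cap E_{m(n),n}\cap\bigcap_{n_*\le i<n}\ker(\varphi_i\circ T^i),\qquad p_{m(n)}(v_n)=n^{-2}.
\]
For one choice of sign, $z_n=z_{n-1}\pm v_n$ satisfies $q(T^nz_n)\ge q(T^nv_n)\ge\rho^n$. Let $\varphi_n$ be a functional with $|\varphi_n|\le q$ and $\varphi_n(T^nz_n)=q(T^nz_n)$. Then $(z_n)$ converges to some $z\in M$, and $q(T^nz)\ge|\varphi_n(T^nz)|=q(T^nz_n)\ge\rho^n$.
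\end{proof}

\subsection{Construction of closed subspaces}\label{Ss:scheme}

In this subsection $\Lambda$ is a metric space which is the union of a non-decreasing sequence of non-empty compact sets $\Lambda_l$, and $\{T_\lambda\}_{\lambda\in\Lambda}\subset L(X)$ satisfies:
\begin{enumerate}
\item[(H)] $\lambda\mapsto T_\lambda v$ is continuous for each $v\in X$, and there is $(M_n)$ such that, for each $l$, the family $\{(T_\lambda^n)_n\}_{\lambda\in\Lambda_l}$ is uniformly equicontinuous along $(M_n)$.
\end{enumerate}
By the Banach--Steinhaus theorem, $\{T_\lambda\}_{\lambda\in\Lambda_l}$ is equicontinuous, so each map $(\lambda,v)\mapsto T^n_\lambda v$ is continuous on $\Lambda_l\times X$.

\begin{definition}
Let $p_1(x)=1$. A \emph{scheme starting at $x$} consists of a Mazur sequence $(u_l)$, vectors $(x_l)$ and positive integers $N_1<N_2<\cdots$ such that $u_1=x_1=x$ and, for all $l\ge1$, we have $u_{l+1}\in M_{N_l}$ and
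\begin{equation}\label{E:scheme}
p_l\big(T_\lambda^n(x_{l+1}-u_{l+1})\big)<2^{-l-3}\qquad(0\le n\le N_l,\ \lambda\in\Lambda_l).
\end{equation}
We attach to it the compact sets $S_l=\{v\in\spa\{x_1,\dots,x_l\}:1/l\le p_1(v)\le l\}$.
\end{definition}

Schemes can be built inductively with much freedom. Once $u_i$ and $x_i$ are known for $i\le l$, we may take $N_l$ as large as we wish. We then pick $u_{l+1}\in M_{N_l}\cap E(u_1,\dots,u_l)$ with $p_1(u_{l+1})=1$, and finally we may take $x_{l+1}$ in any prescribed dense set.

\begin{lemma}\label{L:scheme}
For every scheme starting at $x$ there is a closed infinite-dimensional subspace $M\ni x$ with the following property. Each $z\in M\setminus\{0\}$ can be written $z=\sum_la_lx_l$ with $(a_l)$ bounded, the partial sums $z_l=\sum_{i\le l}a_ix_i$ belong to $S_l$ for large $l$, and
\begin{equation}\label{E:tail}
\max_{0\le n\le N_l}p_j\big(T_\lambda^n(z-z_l)\big)\xrightarrow[l\to\infty]{}0\qquad(j\ge1,\ \lambda\in\Lambda).
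\end{equation}
\end{lemma}

\begin{proof}
On the closed span of $(u_l)$ define $R(\sum a_lu_l)=\sum a_l(x_l-u_l)$. By \eqref{E:coeff} and \eqref{E:scheme}, $p_j(Ru)\le C_jp_1(u)$ with $C_1\le1/2$. Hence $p_1(u)\le2p_1(u+Ru)$ and $p_j(u)\le(1+2C_j)p_j(u+Ru)$. So $I+R$ is an isomorphism onto a closed subspace $M$, which contains $x$. Let $z=(I+R)\sum a_lu_l\neq 0$. Then $(a_l)$ is bounded and $z_l\to z$, so that $z_l\in S_l$ for large $l$. Since $\sum_{i>l}a_iu_i\in M_{N_l}$, (H) provides a continuous seminorm $p$ such that, for all large $l$ and all $n\le N_l$,
\[
p_j\big(T^n_\lambda(z-z_l)\big)\le p\Big(\sum_{i>l}a_iu_i\Big)+2^{-l}\sup_i|a_i|.
\]
The right-hand side tends to $0$.
\end{proof}

The compactness argument in the next proof is the one used by Barbosa \cite{Barbosa} for a single operator on a complex Banach space.

\begin{theorem}[{\bf Criterion $\mathbf{(M_k)}$ for commuting families}]\label{T:commuting}
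Let $\{T_\lambda\}_{\lambda\in\Lambda}$ be a commuting family satisfying {\rm(H)}. Then each common hypercyclic vector $x$ lies in a common hypercyclic subspace.
\end{theorem}

\begin{proof}
Assume that $p_1(x)=1$, and fix $\mu\in\Lambda$ and a dense sequence $(y_h)$. For $Q\ne0$ the operator $Q(T_\mu)$ has dense range and commutes with each $T_\lambda$. So all non-zero vectors of $\K[T_\mu]x$ are common hypercyclic vectors. Build a scheme with all $x_l\in\K[T_\mu]x$. By the compactness of $\Lambda_l\times S_l$, we can take $N_l$ so large that for all $(\lambda,v)\in\Lambda_l\times S_l$ and $h\le l$ there is $n\le N_l$ with $p_l(T^n_\lambda v-y_h)<1/l$. If $z\in M\setminus\{0\}$, we apply this to $v=z_l$ and use \eqref{E:tail}. It follows that every $y_h$ is in the closure of the orbit of $z$ under every $T_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:charac}]
A vector $z$ with $q(T^nz)\to\infty$ is non-zero and not hypercyclic. So $(1)\Rightarrow(2)$ follows from Theorem~\ref{T:dich}(b). The implication $(2)\Rightarrow(3)$ is Theorem~\ref{T:dich}(a), $(3)\Rightarrow(4)$ is Theorem~\ref{T:commuting} for one operator, and $(4)\Rightarrow(1)$ is clear.
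\end{proof}

\section{Existence of $\U$-frequently hypercyclic subspaces}\label{S:U}

\begin{definition}
A vector $x$ is \emph{tight} for $T$ if each non-empty open set contains a bounded set $K$ with $\udens N(x,K)>0$.
\end{definition}

Tight vectors are $\U$-frequently hypercyclic, and on a Banach space the converse holds.

\begin{theorem}\label{T:tight}
If $T\in L(X)$ has a hypercyclic subspace, then every tight vector for $T$ lies in a $\U$-frequently hypercyclic subspace.
\end{theorem}

Compactness alone gives, for the vectors of $S_l$, densities of return which may tend to $0$ as $l$ grows. We therefore need each new vector $x_l$ to have a small orbit at most of the return times selected earlier. The Frequent Hypercyclicity Criterion would supply a dense set of vectors whose orbits tend to $0$. The next lemma shows that the vectors $\varepsilon T^sx$ can serve instead; the point is that $\varepsilon_0$ does not depend on $s$. Translates of a single orbit were used in a related way by Ernst, Esser and Menet \cite{EEM} to study $T\oplus T$, and invariant means appear in this context in \cite{GM}.

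By an \emph{invariant mean} we understand a finitely additive probability $\nu$ on the subsets of $\Z_+$ with $\nu(A+1)=\nu(A)$ for all $A$.

\begin{lemma}\label{L:small}
Let $x\in X$, let $K$ be bounded and let $\nu$ be an invariant mean. For each continuous seminorm $q$ and each $\eta>0$ there is $\varepsilon_0>0$ such that
\[
\nu\big(\{n\in N(x,K):q(T^n(\varepsilon T^sx))>\eta\}\big)<\eta\qquad\text{for all }0<\varepsilon\le\varepsilon_0,\ s\ge0 .
\]
\end{lemma}

\begin{proof}
Put $B=N(x,K)$ and $B_L=B+\{0,\dots,L\}$. The numbers $\nu(B_L)$ increase to a limit $\beta\le1$. Fix $L$ with $\nu(B_L)>\beta-\eta$. For every $s\ge0$,
\[
\nu(\{n\in B:n+s\notin B_L\})=\nu\big((B+s)\setminus B_L\big)\le\nu(B_{L+s})-\nu(B_L)<\eta .
\]
If $n+s\in B_L$, then $T^{n+s}x$ lies in the bounded set $\bigcup_{i\le L}T^iK$. It suffices to choose $\varepsilon_0$ with $\varepsilon_0q\le\eta$ on this set.
\end{proof}

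\begin{proof}[Proof of Theorem~\ref{T:tight}]
By Theorem~\ref{T:charac}, the family $\{T\}$ satisfies (H). Let $x$ be tight, with $p_1(x)=1$, and let $(y_h)$ be a dense sequence. Let $\mathcal K$ be the family of bounded sets $K$ with $\delta_K:=\udens N(x,K)>0$. For $K\in\mathcal K$ define an invariant mean by
\[
\nu_K(A)=\lim_{N}\frac{\#(A\cap[0,N])}{N+1},
\]
where the limit is taken along a free ultrafilter chosen so that $\nu_K(N(x,K))=\delta_K$.

We construct a scheme starting at $x$, with all $x_l\in\K[T]x$, and finite families $\mathcal K_l\subset\mathcal K$, such that:
\begin{enumerate}
\item[(i)] for all $v\in S_l$ and $h\le l$ there is $K\in\mathcal K_l$ with $p_l(T^nv-y_h)<2/l$ for every $n\in N(x,K)$;
\item[(ii)] if $k<l$ and $K\in\mathcal K_k$, then $\nu_K(\{n\in N(x,K):p_l(T^nx_l)>2^{-l}\})<2^{-l}\delta_K$;
\item[(iii)] if $k\le l$ and $K\in\mathcal K_k$, there is $N\in[l,N_l]$ such that $[0,N]$ contains more than $\delta_K(N+1)/2$ elements of
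\[
B(k,K,l)=\{n\in N(x,K):p_i(T^nx_i)\le2^{-i}\text{ for all }k<i\le l\}.
\]
\end{enumerate}

Suppose that the construction has been carried out up to the choice of $x_l$. Let $v=Q(T)x\in S_l$ and $h\le l$. As $Q(T)$ has dense range, the open set $\{w:p_l(Q(T)w-y_h)<1/l\}$ is non-empty, so it contains some $K\in\mathcal K$. The polynomials $Q'$ with $Q'(T)x\in\spa\{x_1,\dots,x_l\}$ form a finite-dimensional space, and $K$ is bounded. Hence $\sup_{w\in K}p_l((Q'-Q)(T)w)<1/l$ whenever $v'=Q'(T)x\in S_l$ is close enough to $v$. Since $T^nv'=Q'(T)T^nx$, the set $K$ satisfies (i) for all such $v'$. By compactness we obtain a finite family $\mathcal K_l$ satisfying (i).

By (ii), $\nu_K(B(k,K,l))>\delta_K/2$ for $k\le l$ and $K\in\mathcal K_k$. So (iii) holds if $N_l$ is large enough.

Next choose $u_{l+1}$. Apply Lemma~\ref{L:small} to each of the finitely many $K\in\mathcal K_1\cup\dots\cup\mathcal K_l$, with $\nu=\nu_K$, $q=p_{l+1}$ and $\eta=2^{-l-1}\delta_K$, and let $\varepsilon$ be the least of the resulting numbers $\varepsilon_0$. The set $\{\varepsilon T^sx:s\ge0\}$ is dense, so we may take $x_{l+1}$ in it. Then (ii) holds for $l+1$, and the construction is complete.

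Let $M$ be given by Lemma~\ref{L:scheme}, let $z=\sum a_lx_l\in M\setminus\{0\}$ and let $V$ be a non-empty open set. Choose $h$, $j$ and $\varepsilon>0$ with $\{w:p_j(w-y_h)<3\varepsilon\}\subset V$. Fix $k\ge h,j$ such that $z_k\in S_k$, $2/k<\varepsilon$ and $2^{-k}\sup_i|a_i|<\varepsilon$. Let $K\in\mathcal K_k$ be given by (i) for $z_k$ and $h$. By \eqref{E:tail}, for all large $l$ and all $n\in B(k,K,l)\cap[0,N_l]$,
\[
p_j(T^nz-y_h)\le p_j(T^nz_k-y_h)+\sum_{k<i\le l}|a_i|\,p_j(T^nx_i)+p_j(T^n(z-z_l))<3\varepsilon .
\]
Now (iii) gives $\udens N(z,V)\ge\delta_K/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Banach}]
The equivalence $(1)\Leftrightarrow(2)$ follows from Theorem~\ref{T:charac} and \eqref{E:ess}. Theorem~\ref{T:tight} gives $(1)\Rightarrow(4)$, and $(4)\Rightarrow(3)\Rightarrow(1)$ is clear.
\end{proof}

The last assertion of Theorem~\ref{T:BM} also extends to Fr\'echet spaces.

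\begin{cor}\label{C:FHC}
Suppose that $T\in L(X)$ satisfies the Frequent Hypercyclicity Criterion or, more generally, has an ergodic invariant Borel probability measure with full support. Then $T$ has a $\U$-frequently hypercyclic subspace if and only if it has a hypercyclic subspace.
\end{cor}

\begin{proof}
By \cite[Theorem 1]{MP}, the Frequent Hypercyclicity Criterion yields a strongly mixing invariant probability measure with full support. Given an ergodic measure with full support, each member of a countable base of non-empty open sets contains a compact set of positive measure. By Birkhoff's ergodic theorem almost every vector is tight, and Theorem~\ref{T:tight} applies.
\end{proof}

\section{Non-existence of $\U$-frequently hypercyclic subspaces}\label{S:example}

This section is devoted to Theorem~\ref{T:example}. As in the constructions of Read \cite{Read}, the operator is multiplication by $t$ on a completion of $\K[t]$, and the orbit of $1$ is prescribed through a triangular basis. This orbit will be huge outside a set of times $G$. We choose $G$ of positive lower density, but such that many different translates of $G$ have a small intersection. As a result, the orbits of many linearly independent vectors are rarely of moderate size at the same time.

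\subsection{The set of times}

The Rudin--Shapiro polynomials \cite{Rudin} are defined by $U_0=V_0=1$ and
\[
U_{s+1}=U_s+z^{2^s}V_s,\qquad V_{s+1}=U_s-z^{2^s}V_s .
\]
They have degree $2^s-1$ and coefficients $\pm1$, and $|U_s|^2+|V_s|^2=2^{s+1}$ on the unit circle. Let $\chi(l)$ be the coefficient of $z^l$ in $U_s$ for large $s$. By induction, for every $s$,
\begin{equation}\label{E:RS}
\sum_{l\ge0}\chi(l)z^l=\sum_{m\ge0}z^{m2^s}W_m\qquad\text{with }W_m\in\{\pm U_s,\pm V_s\}.
\end{equation}
As $|W_m(1)|\le2^{(s+1)/2}$, the set $\{l:\chi(l)=1\}$ has density $1/2$.

\begin{lemma}\label{L:RS}
Let $h_1,\dots,h_d\ge0$ be distinct modulo $2^s$. Among any $2^s$ consecutive non-negative integers $l$, at most $4\cdot2^s/d$ satisfy $\chi(l+h_1)=\dots=\chi(l+h_d)=1$.
\end{lemma}

\begin{proof}
Translating the $h_\alpha$, we may assume that $0\le l<2^s$. Write $h_\alpha=m_\alpha2^s+b_\alpha$ with $0\le b_\alpha<2^s$. By \eqref{E:RS}, $\sum_\alpha\chi(l+h_\alpha)$ is the coefficient of $z^l$ in
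\[
\sum_{\alpha=1}^d\big(z^{-b_\alpha}W_{m_\alpha}+z^{2^s-b_\alpha}W_{m_\alpha+1}\big)=AU_s+BV_s .
\]
The $2d$ exponents $-b_\alpha$ and $2^s-b_\alpha$ are distinct, so the Laurent polynomials $A$ and $B$ satisfy $\|A\|_2^2+\|B\|_2^2=2d$ in $L^2$ of the circle. Since $|AU_s+BV_s|^2\le2^{s+1}(|A|^2+|B|^2)$, Parseval's identity gives $\sum_{l<2^s}\big(\sum_\alpha\chi(l+h_\alpha)\big)^2\le4d\,2^s$. Each $l$ to be counted contributes $d^2$ to this sum.
\end{proof}

Define powers of two by $H_0=1$ and
\[
w_j=2H_{j-1},\qquad H_j=2^{j+5}w_j\qquad(j\ge1).
\]
Note that $w_j\ge2^j$ and $H_j\ge2^{j+6}$. A \emph{site of type $j$} is an integer $a=(2l+1)H_j$ with $l\ge0$, and its \emph{zone} is $[a-w_j,a+2w_j]$. Let $A_j$ be the set of sites $(2l+1)H_j$ with $\chi(l)=1$ whose zone does not meet the zone of any site of larger type. The zones of the elements of $\bigcup_jA_j$ are pairwise disjoint. Put
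\[
G_j=A_j+\{0,\dots,j\},\qquad G=\bigcup_jG_j,\qquad G_{<r}=\bigcup_{j<r}G_j,\qquad G_{\ge r}=\bigcup_{j\ge r}G_j .
\]
If $k=a+i$ with $a\in A_j$ and $0\le i\le j$, we call $(j,i)$ the \emph{label} of $k$.

\begin{lemma}\label{L:G}\
\begin{enumerate}
\item[(a)] Each $A_j$ has positive lower density.
\item[(b)] Two elements of $G_{<J+1}$ which are congruent modulo $2H_J$ have the same label.
\item[(c)] Let $k\ge0$, $j\ge r$ and $1\le n\le w_r$. If $k$ has label $(j,i)$, then either $k+n\notin G$ or $k+n$ has label $(j,i+n)$. If $k\notin G_{\ge r}$ and $k+n\in G_j$, then $k\notin G$ and $k\ge H_j/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $(1+o(1))N/(4H_j)$ sites of type $j$ in $[0,N]$ with $\chi(l)=1$. Let $j'>j$. A zone of type $j'$ meets at most $(3w_{j'}+3w_j)/(2H_j)+1\le5w_{j'}/(2H_j)$ zones of type $j$. If it meets the zone of a site of type $j$ in $[0,N]$, then its own site is at most $2N$, and there are at most $2N/H_{j'}$ such sites. So the number of discarded sites is at most
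\[
\frac{5N}{H_j}\sum_{j'\ge2}\frac{w_{j'}}{H_{j'}}=\frac{5N}{64H_j},
\]
and $5/64<1/4$.

(b) Let $k$ and $k'$ have labels $(j,i)$ and $(j',i')$ with $j\le j'\le J$. The congruence shows that $k-i'$ is a site of type $j'$, and its zone contains $k$. By the definition of $A_j$ we get $j'=j$, and then $i'=i$.

(c) In both cases $k$ and $k+n$ lie in the zone of one and the same $a\in A_j$. This zone meets $G$ exactly in $[a,a+j]$ and is contained in $[H_j/2,\infty)$.
\end{proof}

\subsection{The space and the operator}

Let $(f_j)_{j\ge1}$ be a sequence in which each polynomial with coefficients in $\mathbb Q$ (in $\mathbb Q+i\mathbb Q$ if $\K=\C$) occurs infinitely often. We arrange that the degree of $f_j$ and the sum of the moduli of its coefficients are at most $j$. For $k\ge0$ put
\[
\begin{array}{lll}
g_k=t^k,&\omega_k=8^k&\text{if }k\notin G,\\[2pt]
g_k=t^k-t^if_j,&\omega_k=1/j&\text{if $k$ has label }(j,i).
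\end{array}
\]
In the second case $\deg(t^if_j)\le2j<k$, so $(g_k)$ is a basis of $\K[t]$. Let $g_k^*$ be its coordinate functionals, and define norms
\[
\|y\|=\sum_k\omega_k|g_k^*(y)|,\qquad p_j(y)=\max_{0\le i\le j}\|t^iy\| .
\]
Let $X$ be the completion of $\K[t]$ for $(p_j)$. Multiplication by $t$ extends to an operator $T\in L(X)$. The $g_k^*$ extend continuously to $X$, and $\|\cdot\|$ extends to a continuous seminorm given by the same formula. We check in Lemma~\ref{L:est} that it is still a norm. By induction on $k$,
\begin{equation}\label{E:mono}
\|t^k\|\le8^k\quad(k\ge0),\qquad\|t^k\|\le2j\,8^{2j}\le8^{H_j/2}\quad(k\in G_j).
\end{equation}

To follow an orbit up to time $w_r$ we use another basis of $\K[t]$, namely
\[
\{t^k:k\notin G_{\ge r}\}\cup\{g_k:k\in G_{\ge r}\},
\]
whose coordinate functionals we denote by $c^r_k$. For $k\notin G_{\ge r}$ the polynomial $t^k-g_k$ has degree at most $2r$, and $[0,2r]$ does not meet $G_{\ge r}$. Therefore
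\begin{equation}\label{E:same}
c_k^r=g_k^*\qquad(k>2r).
\end{equation}

\begin{lemma}\label{L:est}
The functionals $c_k^r$ extend continuously to $X$, and for all $y\in X$ and $r\ge1$:
\begin{enumerate}
\item[(a)] $\sum_{k\notin G_{\ge r}}|c_k^r(y)|\le r^2\|y\|$;
\item[(b)] if $2r<n\le w_r$ and $k+n\notin G$, then $8^{k+n}|c_k^r(y)|\le2\|y\|+2\|T^ny\|$;
\item[(c)] if $\|y\|=0$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\K[t]$ it is enough to check (a) for $y=g_m$. The sum equals $1$ if $m\notin G$, it is at most $1+j\le r^2/j$ if $m\in G_j$ with $j<r$, and it is $0$ if $m\in G_{\ge r}$. Together with \eqref{E:same} this gives the continuity of each $c^r_k$, and (a) follows on $X$.

Let $y\in\K[t]$, $c_k=c_k^r(y)$ and $1\le n\le w_r$. Put
\[
\Theta=\sum_{k:\ k+n\notin G,\ k+n>2r}8^{k+n}|c_k| .
\]
By Lemma~\ref{L:G}(c), $T^ny=Y_1+Y_2+Y_3-Y_4$, where
\begin{align*}
Y_1&=\sum_{k+n\notin G_{\ge r}}c_kt^{k+n},&Y_2&=\sum_{k\in G_{\ge r},\ k+n\in G_{\ge r}}c_kg_{k+n},\\
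Y_3&=\sum_{k\notin G_{\ge r},\ k+n\in G_{\ge r}}c_kt^{k+n},&Y_4&=\sum_{k\in G_{\ge r},\ k+n\notin G}c_kt^{i+n}f_j .
\end{align*}
In $Y_4$, the pair $(j,i)$ is the label of $k$. For each $k$ occurring in $Y_3$, Lemma~\ref{L:G}(c), \eqref{E:mono} and \eqref{E:same} give $\|t^{k+n}\|\le8^k=\omega_k$ and $c_k=g_k^*(y)$. For each $k$ occurring in $Y_4$ we have $k\ge H_j$, so $\|t^{i+n}f_j\|\le j8^{2j+n}\le2^{-r}8^{k+n}$. Hence
\begin{equation}\label{E:Y}
\|Y_3\|\le\|y\|,\qquad\|Y_4\|\le2^{-r}\Theta .
\end{equation}
The seminorm $\sum_{m\notin G,\,m>2r}8^m|g_m^*(\cdot)|$ is dominated by $\|\cdot\|$. It vanishes at $Y_2$ and, by \eqref{E:same}, takes the value $\Theta$ at $Y_1$. Thus $\Theta\le\|T^ny\|+\|y\|+\Theta/2$, that is,
\begin{equation}\label{E:Theta}
\Theta\le2\|y\|+2\|T^ny\| .
\end{equation}
This gives (b) on $\K[t]$, and on $X$ by continuity.

For (c), fix $m\ge0$ and take $r>m$ and $n=1$ above. We have $g_m^*(Y_2)=0$. The functional $g_m^*$ also vanishes on the terms of $Y_1$ with $k\in G_{\ge r}$, since there $k+1\notin G$ and $k+1>m$. Moreover $g_m^*$ is bounded on $\{t^{k'}:k'\notin G_{\ge r}\}$, trivially for $k'\notin G$ and by \eqref{E:mono} for $k'\in G_{<r}$. So (a), \eqref{E:Y} and \eqref{E:Theta} provide a constant $C_{m,r}$ with
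\[
\omega_m|g_m^*(Ty)|\le C_{m,r}\|y\|+2^{1-r}\|Ty\| .
\]
This inequality extends to $X$. If $\|y\|=0$, letting $r\to\infty$ gives $g_m^*(Ty)=0$ for all $m$, so $\|Ty\|=0$. By induction $p_j(y)=0$ for all $j$, and $y=0$.
\end{proof}

Thus $X$ is a separable infinite-dimensional Fr\'echet space with a continuous norm. Its key property is the following.

\begin{prop}\label{P:rare}
For each $\eta\in(0,1)$ there is an integer $D$ such that, for all linearly independent $y_1,\dots,y_D\in X$, the set
\[
\Gamma=\{n\ge0:\|T^ny_\beta\|\le2^n\text{ for all }\beta\le D\}
\]
has upper density at most $6\eta$.
\end{prop}

\begin{proof}
Choose an integer $d\ge1/\eta$, then $J$ with $d\sum_{j>J}(j+1)/H_j\le\eta$, and put $D=6dH_J$. Let $y_1,\dots,y_D$ be linearly independent. By Lemma~\ref{L:est}(c) the $g_m^*$ separate the points of $X$. So there is a map $L=(g_{m_1}^*,\dots,g_{m_D}^*)$ for which $Ly_1,\dots,Ly_D$ form a basis of $\K^D$. Let $\kappa=\max\{m_1,\dots,m_D\}$.

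Let $N$ be large and define $r$ by $w_{r-1}<N\le w_r$. Then $r\to\infty$ and $r=O(\log N)$ as $N\to\infty$. Call $k\notin G_{\ge r}$ \emph{heavy} if $|c_k^r(y_\beta)|>2^{-k-\eta N}$ for some $\beta$.

\emph{Step 1. There are heavy integers $k_1<\dots<k_d$ in $[0,\kappa]\cup G_{<r}$ which are congruent modulo $2H_J$ and distinct modulo $w_{r-1}$.}

For $k\in G_{\ge r}$ we have $Lg_k=0$. For $k\notin G_{\ge r}$, the vector $L(t^k)$ has norm $O(r8^{2r})$ uniformly in $k$, trivially if $k\notin G$ and by \eqref{E:mono} otherwise. By Lemma~\ref{L:est}(a), the identity
\[
Ly=\sum_{k\notin G_{\ge r}}c_k^r(y)L(t^k)
\]
therefore extends from $\K[t]$ to $X$. For $y=y_\beta$, the integers which are not heavy contribute $O(r8^{2r}2^{-\eta N})=o(1)$. Hence, for large $N$, the vectors $L(t^k)$ with $k$ heavy span $\K^D$. Select $D$ heavy integers for which they are linearly independent.

For $k>\kappa$ we have $L(t^k)=0$ if $k\notin G$, and $L(t^k)=L(t^if_j)$ if $k$ has label $(j,i)$. So the selected integers which exceed $\kappa$ lie in $G_{<r}$ and have distinct labels. Split the selected integers into three classes: those in $[0,\kappa]$, the others in $G_{<r-1}$, and the others in $G_{r-1}$. Within each class they are distinct modulo $w_{r-1}=2H_{r-2}$. This is clear for the first class and follows from Lemma~\ref{L:G}(b) for the second. For the third, an integer with label $(r-1,i)$ is congruent to $i$, and $i<w_{r-1}$. One class has at least $2dH_J$ elements, and $d$ of them are congruent modulo $2H_J$.

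\emph{Step 2. If $n\in\Gamma$ and $\eta N<n\le N$, then $k_\alpha+n\in G_{<r}$ for all $\alpha\le d$.}

If $k_\alpha+n\notin G$, then Lemma~\ref{L:est}(b) gives, for some $\beta$,
\[
4^n\le8^{k_\alpha+n}2^{-k_\alpha-\eta N}\le2\|y_\beta\|+2^{n+1},
\]
which is false for large $N$. If $k_\alpha+n\in G_{\ge r}$, then Lemma~\ref{L:G}(c) gives $k_\alpha\notin G$ and $k_\alpha\ge H_r/2>\kappa$, contrary to Step 1.

\emph{Step 3. Counting.} The number of $n\in[1,N]$ such that $k_\alpha+n\in G_j$ for some $\alpha$ and some $J<j<r$ is at most
\[
d\sum_{J<j<r}(j+1)\Big(\frac N{H_j}+1\Big)\le\eta N+dr^2 .
\]
For the remaining $n$ of Step 2, all the $k_\alpha+n$ lie in $G_{<J+1}$. By Lemma~\ref{L:G}(b) they have the same label $(j,i)$. Fix this label, write $k_1+n-i=(2l+1)H_j$, and put $h_\alpha=(k_\alpha-k_1)/(2H_j)$. Since $k_\alpha+n-i\in A_j$, we have $\chi(l+h_\alpha)=1$ for all $\alpha$. The integers $h_\alpha$ are distinct modulo $2^s:=w_{r-1}/(2H_j)$. The integer $l$ determines $n$, and its range is covered by $\lceil N/w_{r-1}\rceil\le2N/w_{r-1}$ blocks of $2^s$ consecutive non-negative integers. By Lemma~\ref{L:RS}, at most $4N/(dH_j)$ values of $n$ correspond to the label $(j,i)$. As $\sum_j(j+1)/H_j\le1$, all labels together account for at most $4\eta N$ values.

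Adding the integers $n\le\eta N$, we obtain $\#(\Gamma\cap[0,N])\le6\eta N+dr^2+1$ for all large $N$. Since $r=O(\log N)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:example}]
For $a\in A_j$ we have $p_j(T^a1-f_j)=\max_{i\le j}\|g_{a+i}\|=1/j$. Every non-empty open set contains $\{y:p_j(y-f_j)\le1/j\}$ for some $j$. By Lemma~\ref{L:G}(a), the vector $1$ is frequently hypercyclic.

Next we show that $0\in\Sigma(T)$, with $p=\|\cdot\|$ in Definition~\ref{D:Sigma}. Fix $j$ and $E\in\E$. For $a\in A_j$ we have $a-1\notin G$, so the vectors $e_a=8^{1-a}t^{a-1}$ satisfy $\|\sum b_ae_a\|=\sum|b_a|$. By \eqref{E:mono}, $p_j(Te_a)\to0$ as $a\to\infty$ in $A_j$. The span of any $1+\operatorname{codim}E$ of these vectors meets $E$ non-trivially. Hence $\inf\{p_j(Tu):u\in E,\ \|u\|=1\}=0$. Each $q^{[N]}$ is dominated by a multiple of some $p_j$, so $0\in\Sigma(T)$. By Theorem~\ref{T:charac}, $T$ has a hypercyclic subspace and $(T^n)$ is equicontinuous along some $(M_n)$.

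Finally, let $M$ be any closed infinite-dimensional subspace. Choose linearly independent vectors $y_\beta\in M$ with $p_\beta(y_\beta)\le2^{-\beta}$ for $\beta\ge1$. Let $\Gamma_D$ be the set defined in Proposition~\ref{P:rare} from $y_1,\dots,y_D$, so that $\inf_D\udens\Gamma_D=0$. Consider the random vector $y=\sum_\beta\xi_\beta y_\beta\in M$, where the $\xi_\beta$ are independent and uniformly distributed in $[0,1]$. If $n\notin\Gamma_D$, then $\|T^ny_\beta\|>2^n$ for some $\beta$. Conditioning on the variables other than $\xi_\beta$, we see that $\|T^ny\|<1$ with probability at most $2^{1-n}$. By the Borel--Cantelli lemma, almost surely $\{n:\|T^ny\|<1\}\setminus\Gamma_D$ is finite for every $D$. Then $\{n:\|T^ny\|<1\}$ has density zero. Such a vector $y$ is non-zero and is not $\U$-frequently hypercyclic.
\end{proof}

\section{Existence of common hypercyclic subspaces}\label{S:common}

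B\`es and Menet \cite[Section 4.3]{BM} characterized the existence of a common hypercyclic subspace for $\{\lambda T\}_{a<\lambda<b}$ on a complex Banach space, under the Common Hypercyclicity Criterion. We can replace this criterion by the existence of one common hypercyclic vector, which is of course necessary, and allow Fr\'echet spaces.

\begin{theorem}\label{T:multiples}
Let $T\in L(X)$, let $\Lambda\subset\K\setminus\{0\}$ be non-empty and $\sigma$-compact, and let $b=\sup_{\lambda\in\Lambda}|\lambda|\in(0,\infty]$. If $\{\lambda T\}_{\lambda\in\Lambda}$ has a common hypercyclic vector, then the following assertions are equivalent:
\begin{enumerate}
\item for each $\lambda\in\Lambda$, the operator $\lambda T$ has a hypercyclic subspace;
\item $\Sigma(T)$ contains a point of modulus at most $1/b$, where $1/\infty=0$;
\item every common hypercyclic vector lies in a common hypercyclic subspace;
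\item $\{\lambda T\}_{\lambda\in\Lambda}$ has a common hypercyclic subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
For $c>0$ we have $\Sigma(cT)=c\Sigma(T)$, because $P_{c\mu}(cT)$ is a positive multiple of $P_\mu(T)$ and the seminorms $q^{[N]}$ attached to $T$ and to $cT$ are equivalent.

$(1)\Rightarrow(2)$. Suppose that (2) fails. Then the conclusion of Theorem~\ref{T:dich}(b) holds for $cT$, with $c=b$ if $b<\infty$ and with some $c>0$ if $b=\infty$. Let $\rho>1$ and $q$ be as there. In both cases some $\lambda\in\Lambda$ satisfies $|\lambda|\rho>c$. Every closed infinite-dimensional subspace then contains a vector $z$ with $q((\lambda T)^nz)\to\infty$, so (1) fails.

$(2)\Rightarrow(3)$. By Theorem~\ref{T:dich}(a), the sequence $(b^nT^n)$ if $b<\infty$, or the sequence $(n^nT^n)$ if $b=\infty$, is equicontinuous along some $(M_n)$. In both cases $\{\lambda T\}_{\lambda\in\Lambda}$ satisfies (H), and Theorem~\ref{T:commuting} applies.

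The implications $(3)\Rightarrow(4)\Rightarrow(1)$ are clear.
\end{proof}

We conclude with the answer to Question~\ref{Q2}.

\begin{cor}\label{C:conv}
For every non-constant entire function $\phi$ of exponential type, the family $\{\lambda\phi(D)\}_{\lambda\in\C\setminus\{0\}}$ has a common hypercyclic subspace in $H(\C)$. It can be chosen to contain any given common hypercyclic vector.
\end{cor}

\begin{proof}
Shkarin \cite{ShkarinCom} proved that this family has a common hypercyclic vector. Every non-scalar convolution operator on $H(\C)$, and so each $\lambda\phi(D)$, has a hypercyclic subspace \cite{BernalMontes,Petersson,ShkarinD,MenetShift}. Apply Theorem~\ref{T:multiples}.
\end{proof}

\end{document}
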